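\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\FF{\mathcal{F}}
\def\BB{\mathcal{B}}
\def\PP{\mathcal{P}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand\mes{\operatorname{mes}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Polynomial bounds for Riesz bases on multiband spectra]
{Polynomial bounds for Riesz bases of exponentials on multiband spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 94A12}
\keywords{Riesz bases, Multiband signals, Condition number}

\begin{abstract}
Let $S$ be a finite union of intervals whose lengths and gaps are at least
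$\delta$, and whose first and last intervals differ in length by at least
$\delta$. We construct a Riesz basis of exponentials in $L^2(S)$, with real
frequencies, whose condition number is at most $(\mes S/\delta)^C$, where $C$
is an absolute constant. The bound involves neither the arithmetic of the
endpoints nor the diameter of $S$. The assumption on the first and last
intervals is not needed if frequencies in a thin strip are allowed.
Polynomial growth cannot be avoided: for a certain union of $N$ intervals with
$\mes S/\delta \leq N^2$, every Riesz basis of exponentials with real
frequencies has condition number at least $N-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Put $e(x)=\exp 2\pi i x$. Throughout the paper
\begin{equation}
\label{eq:S}
S=\bigcup_{j=1}^N [a_j,b_j], \qquad a_1<b_1<\dots<a_N<b_N, \quad N\geq 2 .
\end{equation}
The system $E(\Lambda)=\{e(\lambda x),\ \lambda\in\Lambda\}$ is a \emph{Riesz
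basis} in $L^2(S)$ if it is complete and there are $A,B>0$ such that
\begin{equation}
\label{eq:riesz}
A\sum|c_\lambda|^2\leq\int_S\Big|\sum c_\lambda e(\lambda x)\Big|^2dx
\leq B\sum|c_\lambda|^2
\end{equation}
for all finite sums. The least possible ratio $B/A$ is the \emph{condition
number} of the basis. With $\ft f(\lambda)=\int f(x)e(\lambda x)\,dx$, the basis
property says that $f\mapsto\ft f|_\Lambda$ is an isomorphism of $L^2(S)$ onto
$\ell^2(\Lambda)$. The condition number thus measures the amplification of noise
when a signal with spectrum $S$ is recovered from samples taken at the minimal
rate.

The existence problem for the sets \eqref{eq:S} was solved in stages. Real
frequencies were found for intervals of commensurable lengths \cite{BK,LS}, for
two intervals \cite{Seip}, and, by means of quasicrystals, for lengths in a
group $\Z\alpha+\Z\beta$ \cite{Lev}. Lyubarskii and Spitkovsky \cite{LSp} treated
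all finite unions using complex frequencies in a strip. Finally, Kozma and Nitzan
\cite{KN} proved that real frequencies always suffice.

These theorems do not say how stable the basis can be made. The construction in
\cite{KN} passes through an auxiliary integer which depends on the arithmetic of
the endpoints, and it gives no polynomial estimate. In the other direction, the
set with no Riesz basis of exponentials constructed by Kozma, Nitzan and
Olevskii \cite{KNO} points to a loss as $N$ grows. That construction spends
$4^{4^n}$ intervals to gain a power of $n$, which corresponds to a power of
$\log\log N$. The more recent non-existence theorems \cite{Lee,OC,Wan} are
qualitative. For quantitative results on a single interval see \cite{AN}, and for
the analogous problem in finite abelian groups see \cite{FMS}.

\subsection{}
We show that the loss is of polynomial order.

\begin{theorem}
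\label{thm:upper}
Suppose that all the intervals of $S$, and all the gaps between them, have length
at least $\delta$, and that the lengths of the first and last intervals differ by
at least $\delta$. Then there is $\Lambda\subset\R$ such that $E(\Lambda)$ is a
Riesz basis in $L^2(S)$ with condition number at most
\begin{equation}
\label{eq:bound}
(\mes S/\delta)^C,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

No diophantine condition is imposed, and the gaps may be arbitrarily long. For
example, if the endpoints are $2N$ independent uniform points of $[0,1]$, then
with probability $1-O(1/N)$ the theorem applies with $\delta=N^{-3}$ and gives
condition number at most $N^{3C}$.

\begin{theorem}
\label{thm:lower}
Let $n\geq2$ and
\[
S=[0,1]\cup\bigcup_{j=1}^n\Big[1+\frac jn-\frac1{n^2},\ 1+\frac jn\Big].
\]
Every Riesz basis $E(\Lambda)$, $\Lambda\subset\R$, in $L^2(S)$ has condition
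number at least $n$.
\end{theorem}

This set has $N=n+1$ intervals, so the lower bound is linear in $N$. It satisfies
the assumptions of Theorem \ref{thm:upper} with $\mes S/\delta=n^2+n$. Hence a
power is the correct form of the estimate \eqref{eq:bound}, and $C\geq1/2$.

\subsection{}
Theorem \ref{thm:upper} is a case of the following result. Let
$x^*=a_1+b_N-x$ be the reflection which exchanges the two extreme points of $S$.

\begin{theorem}
\label{thm:general}
Suppose that all the intervals and gaps of $S$ have length at least $\delta$.
\begin{enumerate}
\item[(i)] There is $\Lambda\subset\{|\Im\lambda|\leq1/\diam S\}$ such that
$E(\Lambda)$ is a Riesz basis in $L^2(S)$ with condition number at most
\eqref{eq:bound}.
\item[(ii)] One can take $\Lambda\subset\R$ if some endpoint $x$ of $S$ satisfies
\begin{equation}
\label{eq:mirror}
[x^*-\delta,\ x^*+\delta]\subset S .
\end{equation}
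\end{enumerate}
\end{theorem}

To deduce Theorem \ref{thm:upper}, take $x=b_1$ if the first interval is shorter
than the last one, and $x=a_N$ otherwise.

The proof goes as follows. We wind $S$ around a circle slightly shorter than its
diameter, so that its two ends overlap in a small interval. We then enlarge the
image to a union of cells of a grid, by adding ``holes'' whose total length
equals that of the overlap. The enlarged set has a well-conditioned periodic
basis. As a system on $S$ it has a kernel, which comes from the overlap, and a
cokernel, which comes from the holes. A small displacement of the frequencies
connects the two by a Fourier multiplier of our choice (Section
\ref{sec:fold}). In Section \ref{sec:complex} we find a multiplier which cuts the
overlap into pieces and fills the holes with them. In Section \ref{sec:real} we
reproduce its effect, at second order, by a real multiplier.

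\section{Periodic sets. Folding.}
\label{sec:fold}

\subsection{}
The statement of Theorem \ref{thm:general} is invariant under affine maps of
$\R$. Let $M$ be the least integer such that $M\geq\mes S/\delta$ and
$M\geq M_0$, where $M_0$ is a large absolute constant. Since
$\mes S/\delta\geq N\geq2$, it is enough to bound the condition number by a fixed
power of $M$. Put
\[
D=M^2,\qquad \rho=M^{11},\qquad L=M^{22},\qquad k=M^{23},
\]
and normalize $S$ so that $a_1=0$ and $\mes S=k$. Then $\delta\geq L$ and
$N\leq M$.

The letter $Q$ denotes a power of $M$ with an absolute exponent, which may change
from one occurrence to another. An isomorphism is called \emph{tame} if both it
and its inverse have norm at most $Q$. We write $\tau_sf(x)=f(x-s)$, so that
$\tau_s$ multiplies $\ft f(\lambda)$ by $e(s\lambda)$. A \emph{trigonometric
polynomial} is a finite sum $\sum c_se(s\lambda)$ with real exponents $s$, and its
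\emph{size} is $\sum|c_s|$.

Let $\nu=N-1$. In case (i) put $b'_j=b_j$ for $1\leq j\leq\nu$, and
$K=\varnothing$. In case (ii) the point $x$ in \eqref{eq:mirror} is neither $a_1$
nor $b_N$. Reflecting $S$ if necessary, we may assume that $x=b_{j_0}$ with
$j_0\leq\nu$. We then put
\[
b'_{j_0}=b_{j_0}+10\rho,\qquad b'_j=b_j\quad(j\neq j_0),\qquad
K=[b_{j_0},b'_{j_0}].
\]
In both cases define, for $1\leq j\leq\nu$,
\[
r_j=\lceil b'_j\rceil+1,\qquad l_j=\lfloor a_{j+1}\rfloor,\qquad
u_j=r_j-b'_j,\qquad v_j=a_{j+1}-l_j .
\]
Thus $0\leq v_j<1\leq u_j<2$. Let
\[
q=k+\sum_{j=1}^\nu(l_j-r_j),\qquad
F=[0,q]\setminus\bigcup_{j=1}^\nu(r_j,l_j),\qquad
H=\bigcup_{j=1}^\nu\big([b'_j,r_j]\cup[l_j,a_{j+1}]\big).
\]
Put $w=\mes H\leq3M$ and $J=[0,W]$, where $W=w+\mes K$. Adding up the lengths of
the intervals and gaps gives $b_N=q+W$. Therefore, with $S_0=S\cap[0,q]$,
\begin{equation}
\label{eq:decomp}
S=S_0\cup(J+q),\qquad F=S_0\cup H\cup K,\qquad J\subset S_0,
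\end{equation}
where the unions are disjoint up to endpoints.

\subsection{}
The set $F$ consists of $k$ cells $[p,p+1]$, $p\in\FF$, where
$\FF\subset\{0,\dots,q-1\}$. Regarded modulo $q$, the set $\FF$ consists of $\nu$
arcs, each of length at least $L$. The next lemma is the classical maximal
determinant argument (see, for example, \cite{GTZ}).

\begin{lemma}
\label{lem:volume}
There is a set $Z\subset\{0,\frac1q,\dots,\frac{q-1}q\}$ of $k$ elements such that
the singular values of the matrix $(e(pz))_{z\in Z,\,p\in\FF}$ lie in
$[k^{-1/2},k]$.
\end{lemma}

\begin{proof}
For $\xi\in\C^\FF$ let $X(z)=\sum\xi_pe(pz)$. The mean of $|X(z)|^2$ over all $q$
points is $|\xi|^2$, so the $q\times k$ matrix $(e(pz))$ has rank $k$. Choose $k$
rows whose determinant has the largest modulus. By Cramer's rule, each row is a
combination of these with coefficients of modulus at most $1$. Hence
$|X(z)|^2\leq k\sum_{z'\in Z}|X(z')|^2$ at all $q$ points, and averaging gives the
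lower bound. The upper bound is the Hilbert--Schmidt norm.
\end{proof}

Every function $X$ on $Z$ therefore has a unique \emph{expansion}
\begin{equation}
\label{eq:expansion}
X(z)=\sum_{p\in\FF}X_p\,e(pz),\qquad X_p=\sum_{z\in Z}\alpha_p(z)X(z),
\end{equation}
where $|\alpha_p(z)|\leq Q$. For $n\in\Z$ let $\Pi(p,n)$ be the $p$-th coefficient
in the expansion of $e(nz)$. Then $|\Pi(p,n)|\leq Q$.

Put $\Lambda_0=Z+\Z$. If $f\in L^2(\R)$ has compact support, then
\[
\ft f(z+m)=\int_0^1e(mx)\,e(zx)\sum_nf(x+n)e(nz)\,dx\qquad(z\in Z,\ m\in\Z).
\]
By Parseval's identity and Lemma \ref{lem:volume}, the map
$f\mapsto\ft f|_{\Lambda_0}$ is a tame isomorphism of $L^2(F)$ onto
$\ell^2(\Lambda_0)$. Denote its inverse by $\PP$. The same formula shows that for
every compactly supported $f\in L^2(\R)$,
\begin{equation}
\label{eq:fiber}
(\PP\ft f\,)(x+p)=\sum_n\Pi(p,n)f(x+n)\qquad(0<x<1,\ p\in\FF).
\end{equation}
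Note that $e(q\lambda)=1$ on $\Lambda_0$. So if $f$ is supported in $F+q\Z$, then
$\PP\ft f$ is simply $f$ reduced modulo $q$.

\subsection{}
With a bounded function $T$ on $\Lambda_0$ we associate the operator
\[
\Phi_T:L^2(J)\to L^2(H\cup K),\qquad \Phi_Tg=\PP(T\ft g)\big|_{H\cup K}.
\]
It is linear in $T$, and $\|\Phi_T\|\leq Q\sup|T|$.

\begin{lemma}
\label{lem:fold}
Suppose that $\sup|T|\leq Q$ and that $\Phi_T$ is a tame isomorphism. Then there
is $\varepsilon>0$, with $\varepsilon\sup|T|\leq1/2$, such that the frequencies
\[
\mu(\lambda)=\lambda+\varepsilon T(\lambda)/q\qquad(\lambda\in\Lambda_0)
\]
give a Riesz basis in $L^2(S)$ with condition number at most $Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:decomp}, each $f\in L^2(S)$ can be written uniquely as
\[
f=f_0+\tau_qg-g,\qquad f_0\in L^2(S_0),\quad g\in L^2(J),
\]
and $f\mapsto(f_0,g)$ is a tame isomorphism. Since $e(q\lambda)=1$,
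\[
\ft f(\mu)=\ft{f_0}(\mu)+\big(e(\varepsilon T(\lambda))-1\big)\ft g(\mu).
\]
For $h\in L^2(F)$ let $h_m(x)=(x/q)^mh(x)$, so that $\|h_m\|\leq\|h\|$. As in the
usual proof of the Paley--Wiener stability theorem, the expansion
\[
\ft h(\mu)=\sum_{m\geq0}\frac{(2\pi i\varepsilon T(\lambda))^m}{m!}\,
\ft{h_m}(\lambda)
\]
shows that the sequence $\ft h(\mu)-\ft h(\lambda)$ has $\ell^2$ norm at most
$Q\varepsilon\|h\|$. Put $g_1=2\pi i\varepsilon g$. As an operator acting on the
pair $(f_0,g_1)$, the sequence $\ft f(\mu)$ therefore differs by at most
$Q\varepsilon$ in norm from
\[
(f_0,g_1)\mapsto\big(\ft{f_0}+T\ft{g_1}\big)\big|_{\Lambda_0}.
\]
After applying $\PP$, the last operator becomes
\[
(f_0,g_1)\mapsto\big(f_0+\PP(T\ft{g_1})|_{S_0},\ \Phi_Tg_1\big)
\in L^2(S_0)\oplus L^2(H\cup K),
\]
which is triangular and tame. None of these bounds depends on $\varepsilon$. If
$1/\varepsilon$ is a sufficiently large fixed power of $M$, it follows that
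$f\mapsto\{\ft f(\mu(\lambda))\}$ is a tame isomorphism of $L^2(S)$ onto
$\ell^2(\Lambda_0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}(i)}
\label{sec:complex}

We prove the following lemma in both cases (i) and (ii).

\begin{lemma}
\label{lem:holes}
There is a trigonometric polynomial $\Psi$ of size at most $Q$ such that
$\Theta g=\PP(\Psi\ft g)|_H$ defines a tame isomorphism
$\Theta:L^2(0,w)\to L^2(H)$.
\end{lemma}

In case (i) we have $J=[0,w]$ and $\Phi_\Psi=\Theta$. Since $\diam S\leq2q$,
Theorem \ref{thm:general}(i) then follows from Lemma \ref{lem:fold} with $T=\Psi$.

\subsection{}
First we express the values of $\PP\ft f$ on all the holes through one
vector-valued convolution of $f$. Multiplying the expansion of $e(nz)$ by $e(z)$
gives
\begin{equation}
\label{eq:shift}
\Pi(p,n+1)=\Pi(p-1,n)+\sum_{j=1}^\nu\Pi(p,r_j)\,\Pi(r_j-1,n)\qquad(p\in\FF).
\end{equation}
Here the first argument is taken modulo $q$, and $\Pi(p-1,n)=0$ if
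$p-1\notin\FF$. Let $G$ be the $\nu\times\nu$ matrix $G_{ij}=\Pi(l_i,r_j)$.
Multiplying the expansion of $e(r_{j'}z)$ by $e(-z)$ and comparing the
coefficients at $r_j-1$, we obtain
\[
\delta_{jj'}=\sum_{i=1}^\nu\Pi(r_j-1,l_i-1)\,G_{ij'} .
\]
Hence $G$ is tame.

For a compactly supported $f\in L^2(\R)$ define $Vf:\R\to\C^\nu$ by
\[
(Vf)_j(y)=\sum_n\Pi(r_j-1,n-1)f(y+n).
\]
Using \eqref{eq:fiber}, and \eqref{eq:shift} with $p=l_i$ and $p=r_i-1$, we find
\[
\begin{aligned}
(\PP\ft f\,)(l_i+y)&=(GVf)_i(y),&&0<y<1,\\
(\PP\ft f\,)(r_i+y)&=(Vf)_i(y),&&-1<y<0,\\
(\PP\ft f\,)(r_i+y)&=(Vf)_i(y)-\sum_j\Pi(r_i-1,r_j)(Vf)_j(y+1),&&-2<y<-1.
\end{aligned}
\]
Since all $u_j\geq1$, the sum in the third line consists of values which already
occur on $H$, by the second line. Thus, up to a tame triangular isomorphism, the
restriction $\PP\ft f|_H$ is the collection of functions
\begin{equation}
\label{eq:outputs}
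\xi_j=h_j\big|_{(-u_j,0)},\qquad\zeta_j=(Gh)_j\big|_{(0,v_j)}
\qquad(1\leq j\leq\nu),
\end{equation}
where $h=Vf$.

\subsection{}
Next we show that the components of $Vf$ can be prescribed near the origin. The
polynomial
\[
e(r_jz)-\sum_{p\in\FF}\Pi(p,r_j)e(pz)
\]
vanishes on $Z$. Write it as $\pi_j+\pi'_j$, where
$\pi_j(z)=\sum_s\pi_{j,s}e(sz)$ collects the terms with exponents in
$\bigcup_i[r_i-D,r_i]$. We claim that
\begin{equation}
\label{eq:dual}
\sum_s\pi_{j,s}\,\Pi(r_i-1,s+m-1)=\delta_{ij}\,\delta_{m0}\qquad(|m|\leq D).
\end{equation}
The left side is the coefficient at $r_i-1$ in the expansion of
$e((m-1)z)\pi_j(z)$. If $-D\leq m\leq0$, all exponents of this polynomial lie in
$\FF$. The exponent $r_i-1$ can occur only for $m=0$, and then its coefficient is
$\pi_{j,r_i}=\delta_{ij}$. If $1\leq m\leq D$, we replace $\pi_j$ by $-\pi'_j$.
The exponents then lie in $\FF$ modulo $q$ and differ from $r_i-1$. This proves
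\eqref{eq:dual}.

Let $h_1,\dots,h_\nu$ be supported in $[-w,2w]$, and put
\begin{equation}
\label{eq:f}
f=\sum_{j=1}^\nu\sum_s\pi_{j,s}\,\tau_sh_j .
\end{equation}
Then $(Vf)_i(y)$ is the sum over $j$ and $m$ of $h_j(y+m)$ times the left side of
\eqref{eq:dual}. Since $2w+2\leq D$, we get $Vf=(h_1,\dots,h_\nu)$ on $(-2,1)$.

\subsection{}
It remains to choose the $h_j$. Divide $[0,w]$ into consecutive intervals of
lengths $v_1,\dots,v_\nu,u_1,\dots,u_\nu$, by the points
\[
x_0=0,\qquad x_j=v_1+\dots+v_j,\qquad x'_j=x_\nu+u_1+\dots+u_j .
\]
Given $g\in L^2(0,w)$, extended by zero, let
\[
\varphi(y)=G^{-1}\big(g(y+x_{i-1})\big)_{i=1}^\nu,\qquad
h_j(y)=g(y+x'_j)+\sum_{i\geq j}\varphi_i(y+x'_j-x'_i).
\]
These functions are supported in $[-w,2w]$. The function \eqref{eq:f} is a fixed
linear combination of translates of $g$, so $\ft f=\Psi\ft g$ for a trigonometric
polynomial $\Psi$ of size at most $Q$. We must show that the map from $g$ to the
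functions \eqref{eq:outputs} is tame.

We have $h_j(y)=h_{j+1}(y-u_{j+1})+\varphi_j(y)$ for $j<\nu$, and
$h_\nu(y)=\varphi_\nu(y)$ for $y>0$. As $v_i<1\leq u_{j+1}$, this gives
\[
\zeta_i(y)=g(y+x_{i-1})+\sum_{j<\nu}G_{ij}\,\xi_{j+1}(y-u_{j+1})
\qquad(0<y<v_i).
\]
On the other hand, for $y<0$ the sum in the definition of $h_j(y)$ involves
$\varphi$ only at negative points, and hence $g$ only on $(0,x_\nu)$. Let $g_-$
and $g_+$ be the restrictions of $g$ to $(0,x_\nu)$ and $(x_\nu,w)$. After the
pieces of $[0,w]$ are identified with the intervals in \eqref{eq:outputs} by
translation, our map takes the form
\[
\xi=g_++B_1g_-,\qquad\zeta=g_-+B_2\xi,\qquad\|B_1\|,\|B_2\|\leq Q .
\]
This is a product of two triangular maps with identity diagonal, so it is tame.
Lemma \ref{lem:holes} is proved.

\section{Proof of Theorem \ref{thm:general}(ii)}
\label{sec:real}

We now need a real multiplier $T$ in Lemma \ref{lem:fold}. Each translation then
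comes together with the opposite one, whose effect on the holes we do not know.
Lemma \ref{lem:real} separates the two effects at the price of a shift $c$.
Condition \eqref{eq:mirror} is then used to supply this shift.

\subsection{}
Let $\BB\subset\FF$ be the set of integers in the blocks $[r_j-D,r_j)$ and
$[l_j,l_j+D)$, $1\leq j\leq\nu$. Put $d=\#\BB\leq2M^3$, and consider the column
vectors $\alpha(z)=(\alpha_p(z))_{p\in\BB}$. Divide $\R/\Z$ into the $\rho$
\emph{arcs} $[\frac i\rho,\frac{i+1}\rho)$. We first show that the vectors
$\alpha(z)$ still span $\C^d$ stably when a few arcs are discarded.

\begin{lemma}
\label{lem:spread}
Let $Z'$ be obtained from $Z$ by deleting the points of $m=O(M^7)$ arcs. Then
$\sum_{z\in Z'}\alpha(z)\alpha(z)^*\geq(64kd)^{-1}I$.
\end{lemma}

\begin{proof}
Let $u(z)=\sum_{p\in\BB}\xi_p\alpha_p(z)$, where $\max|\xi_p|=|\xi_{p_0}|=1$. It is
enough to show that $\|u\|_{\ell^2(Z')}\geq1/(8\sqrt k)$. By
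\eqref{eq:expansion}, the $q$-periodic sequence
\[
\tilde u(n)=\sum_{z\in Z}u(z)e(nz)
\]
equals $\xi_n$ on $\BB$, vanishes on $\FF\setminus\BB$, and is bounded by $Q$.
Suppose that $p_0$ lies in a block $[r_j-D,r_j)$. Then
\begin{equation}
\label{eq:run}
|\tilde u(p_0-s)|\leq1\quad(0\leq s<D),\qquad
\tilde u(p_0-s)=0\quad(D\leq s<L/2).
\end{equation}

Choose a point $z_i$ in each deleted arc, let $\epsilon=4\pi/\rho$, and define
\[
\psi(\zeta)=\frac{1-\zeta}{1-(1-\epsilon)\zeta}
=1-\frac{\epsilon\zeta}{1-(1-\epsilon)\zeta},\qquad
\chi(\zeta)=\prod_{i=1}^m\psi\big(e(z_i)\zeta\big)^M=\sum_{s\geq0}\chi_s\zeta^s .
\]
Note that $mMD\epsilon=O(1/M)\leq1/4$. On the unit circle we have
$|1-(1-\epsilon)\zeta|^2=\epsilon^2+(1-\epsilon)|1-\zeta|^2$. So
$|\psi|\leq\exp\epsilon$ there, and $|\psi(\zeta)|\leq1/2$ if moreover
$|1-\zeta|\leq2\pi/\rho$. Hence $|\chi(e(-z))|$ is at most $2$ for all $z$, and at
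most $2^{1-M}$ on the deleted arcs. Next, $\chi_0=1$ and
\[
\sum_{1\leq s<D}|\chi_s|\leq(1+\epsilon D)^{mM}-1<0.3 .
\]
Finally, $|\psi|\leq4$ on the circle $|\zeta|=1+\epsilon/2$. Thus
$|\chi_s|\leq4^{mM}(1+\epsilon/2)^{-s}$, and
$\sum_{s\geq L/2}|\chi_s|\leq2^{-M}$. Now consider the identity
\[
\sum_{z\in Z}u(z)\,e(p_0z)\,\chi(e(-z))=\sum_{s\geq0}\chi_s\,\tilde u(p_0-s).
\]
By \eqref{eq:run} the right side has modulus at least $1/2$. The left side has
modulus at most $2\sqrt k\,\|u\|_{\ell^2(Z')}+Q2^{-M}$. This gives the required
bound.

If $p_0$ lies in a block $[l_j,l_j+D)$, the argument is the same with $p_0+s$,
$e(-z_i)$ and $\chi(e(z))$ in place of $p_0-s$, $e(z_i)$ and $\chi(e(-z))$.
\end{proof}

\subsection{}
Call a trigonometric polynomial $X=\sum c_se(s\lambda)$ \emph{deep} if its size is
at most $Q$ and its exponents lie, modulo $q$, in $F$ at distance at least $D/2$
from the intervals $(r_j,l_j)$. Since $w+2<D/2$, for such $X$ and
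$g\in L^2(0,w)$ we have
\begin{equation}
\label{eq:deep}
\PP(X\ft g)=\sum c_s\tau_sg\ \text{ reduced modulo }q,\qquad
\PP(X\ft g)\big|_H=0 .
\end{equation}
Put $\sigma=\exp(-M)$.

\begin{lemma}
\label{lem:real}
Let $\Psi$ be a trigonometric polynomial of size at most $Q$. There are an integer
$c\in[\rho,2\rho)$, a real trigonometric polynomial $U$, and deep polynomials
$X,X'$, such that on $\Lambda_0$
\[
e(c\lambda)U(\lambda)=\Psi(\lambda)+X'(\lambda),\qquad
|U(\lambda)-X(\lambda)|\leq Q\sigma .
\]
\end{lemma}

\begin{proof}
Let $\beta(z)=(\alpha(z),\overline{\alpha(z)})\in\C^{2d}$. For $Z'\subset Z$ put
\[
\Gamma=\sum_{z\in Z'}\alpha(z)\alpha(z)^*,\qquad
\Gamma_0=\sigma^2I+\sum_{z\in Z'}\beta(z)\beta(z)^*,\qquad
\omega(z)=\beta(z)^*\Gamma_0^{-1}\beta(z).
\]
Taking the trace shows that $\sum_{Z'}\omega(z)\leq2d$.

We first arrange that no arc carries much of this sum, by a removal procedure in
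the spirit of \cite{DV}. Let $\gamma=\gamma_0/d$, where $\gamma_0$ is a small
absolute constant. Start with $Z'=Z$. If the sum of $\omega(z)$ over the points of
$Z'$ in some arc exceeds $\gamma$, delete these points, recompute $\Gamma_0$ and
$\omega$, and repeat. Each step multiplies $\det\Gamma_0$ by $\det(I-\Delta)$,
where $0\leq\Delta\leq I$ and $\operatorname{tr}\Delta>\gamma$. This factor is at
most $\exp(-\gamma)$. Since always $\sigma^{4d}\leq\det\Gamma_0\leq Q^{2d}$, the
procedure stops after $O(dM/\gamma)=O(M^7)$ steps.

Fix the resulting set $Z'$. By Lemma \ref{lem:spread},
$\Gamma\geq Q^{-1}I\geq\sigma^2I$. As $\Gamma+\sigma^2I$ is a principal block of
$\Gamma_0$, it follows that
\begin{equation}
\label{eq:leverage}
\alpha(z)^*\Gamma^{-1}\alpha(z)\leq2\,\alpha(z)^*(\Gamma+\sigma^2I)^{-1}\alpha(z)
\leq2\omega(z).
\end{equation}
For an integer $c$ consider three linear maps of
$(Y,\xi)\in\ell^2(Z')\oplus\C^{2d}$:
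\[
\begin{aligned}
A_1(Y,\xi)&=\Gamma^{-1/2}\sum\alpha(z)\,e(cz)\,Y(z),\\
A_2(Y,\xi)&=\overline{\Gamma}^{\,-1/2}\sum\overline{\alpha(z)}\,e(-cz)\,Y(z),\\
A_3(Y,\xi)&=\Gamma_0^{-1/2}\Big(\sum\beta(z)Y(z)+\sigma\xi\Big).
\end{aligned}
\]
We have $A_iA_i^*=I$. For $i\neq i'$, by \eqref{eq:leverage},
\[
A_iA_{i'}^*=\sum_{z\in Z'}E_z\,e(jcz),\qquad\|E_z\|_{HS}\leq2\omega(z),
\]
where $j\in\{\pm1,\pm2\}$ and the matrices $E_z$ do not depend on $c$.

We average over $c$, as in Gallagher's form of the large sieve \cite{Gal}.
Majorize the indicator of $[\rho,2\rho)$ by $2(1-|c|/4\rho)_+$. The standard bound
for the Fej\'er kernel gives, with absolute constants $C_1,C_2$,
\[
\begin{aligned}
\frac1\rho\sum_{\rho\leq c<2\rho}\|A_iA_{i'}^*\|_{HS}^2
&\leq C_1\sum_{z,z'\in Z'}
\frac{\omega(z)\,\omega(z')}{\big(1+\rho\dist(j(z-z'),\Z)\big)^2}\\
&\leq C_2\sum_{\text{arcs}}\Big(\sum_{z\in Z'\cap\,\text{arc}}\omega(z)\Big)^2
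\leq2C_2\gamma_0 .
\end{aligned}
\]
The second inequality is Schur's test for the resulting matrix indexed by pairs of
arcs. If $\gamma_0$ is small enough, there is thus a value of $c$ for which
$\|A_iA_{i'}^*\|\leq1/4$ for all $i\neq i'$. For this $c$ the combined map
$\mathcal A=(A_1,A_2,A_3)$ satisfies $\mathcal A\mathcal A^*\geq I/2$, so it has a
right inverse of norm at most $\sqrt2$.

Given $n\in\Z$, we use this right inverse to solve
\[
A_1(Y,\xi)=\Gamma^{-1/2}\big(\Pi(p,n)\big)_{p\in\BB},\qquad
A_2(Y,\xi)=0,\qquad A_3(Y,\xi)=0,
\]
with $\|Y\|+|\xi|\leq Q$. Let $Y_n$ be $Y$ extended by zero to $Z$, and then
periodically to $\Lambda_0$. By \eqref{eq:expansion}, the three equations say the
following about the coefficients with indices in $\BB$. They vanish in the
expansions of
\[
e(cz)Y_n(z)-e(nz)\qquad\text{and}\qquad e(cz)\overline{Y_n(z)},
\]
and they are at most $Q\sigma$ in the expansions of $Y_n$ and $\overline{Y_n}$.
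All other coefficients are at most $Q$.

Now write $\Psi=\sum c_se(s\lambda)$ and put
\[
U(\lambda)=2\Re\sum_sc_s\,Y_{\lfloor s\rfloor}(\lambda)\,
e\big((s-\lfloor s\rfloor)\lambda\big).
\]
A point within distance $1$ of $\FF\setminus\BB$ is an admissible exponent of a
deep polynomial. So substituting the four expansions gives both assertions of the
lemma.
\end{proof}

\subsection{}
Apply Lemma \ref{lem:real} to the polynomial $\Psi$ of Lemma \ref{lem:holes}.
Write $b=b_{j_0}$, $r=r_{j_0}$ and $\theta=b-w$. Then
\[
[0,w]+\theta\subset S_0,\qquad[w,W]+\theta=K .
\]
Since $q-b=b^*-W$, condition \eqref{eq:mirror} implies that
\begin{equation}
\label{eq:zone}
[-b-30\rho,\,-b+30\rho]+q\subset S_0 .
\end{equation}
Hence $\PP\ft f$ vanishes on $H\cup K$ whenever $f$ is supported within distance
$30\rho$ of $-b$. This is the only use of \eqref{eq:mirror}.

Identify $L^2(K)$ with $L^2(w,W)$ by the translation $\theta$. For a multiplier
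$T$ we write $\Phi_T$ as a block matrix
\[
\begin{pmatrix}T^{11}&T^{12}\\T^{21}&T^{22}\end{pmatrix}:
L^2(0,w)\oplus L^2(w,W)\to L^2(H)\oplus L^2(w,W).
\]
Take the exponents of $X$ in $[0,q)$, and let $R$ be the sum of the terms of $X$
whose exponents lie in $[r-4\rho,r]$. We use three real multipliers,
\[
T_0=2\cos2\pi\theta\lambda,\qquad T_1=2\cos2\pi(\theta+c)\lambda,\qquad
T_2=U-\tfrac12(R+\overline R),
\]
all bounded by $Q$ on $\Lambda_0$. By \eqref{eq:zone}, the terms
$e(-\theta\lambda)$ and $e(-(\theta+c)\lambda)$ contribute nothing. Since
$[0,w]+\theta+c$ and $[0,w]+\theta+2c$ lie in $K$, we obtain
\begin{equation}
\label{eq:T01}
\Phi_{T_0}=\begin{pmatrix}0&0\\0&I\end{pmatrix},\qquad
T_1^{11}=0,\qquad T_1^{21}=\tau_c,\qquad T_1^{12}T_1^{21}=0 .
\end{equation}

We claim that
\begin{equation}
\label{eq:T2}
T_2^{11}=O(Q\sigma),\qquad
T_1^{12}T_2^{21}+T_2^{12}T_1^{21}=\Theta+O(Q\sigma).
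\end{equation}
Let $g\in L^2(0,w)$, $\|g\|=1$, and define $g_R$ by $\ft{g_R}=R\ft g$. This
function is supported in $K$. By \eqref{eq:zone}, the polynomial $\overline R$
contributes nothing on $H\cup K$ when it acts on $g$ or on $\tau_cg$. Replace $U$
by $X$ and use \eqref{eq:deep}. Up to an error of norm $Q\sigma$, the function
$\PP(T_2\ft g)$ then vanishes on $H$, and on $K$ it equals $\frac12g_R+g_0$, where
$g_0$ is supported in $[b,\,r-4\rho+w]$. This proves the first part of
\eqref{eq:T2}. The function $\tau_cg_0$ is still supported in $K$, and so
\[
T_1^{12}T_2^{21}g=\tfrac12\,\PP(\ft{\tau_cg_R})\big|_H+O(Q\sigma).
\]
On the other hand, $e(c\lambda)U=\Psi+X'$ with $X'$ deep, which gives
\[
T_2^{12}T_1^{21}g=\PP\big(e(c\lambda)T_2\,\ft g\big)\big|_H
=\Theta g-\tfrac12\,\PP(\ft{\tau_cg_R})\big|_H .
\]
Adding the last two formulas proves \eqref{eq:T2}.

\subsection{}
For a small $\eta>0$ put
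\[
Y=T_1+\eta T_2,\qquad T=T_0+\eta^2Y .
\]
The block $T^{22}=I+\eta^2Y^{22}$ has an inverse of norm at most $2$. By
\eqref{eq:T01} and \eqref{eq:T2}, its Schur complement in $\Phi_T$ is
\[
\eta^2Y^{11}-\eta^4\,Y^{12}(I+\eta^2Y^{22})^{-1}Y^{21}
=-\eta^5\big(\Theta+O(Q\eta+Q\sigma\eta^{-3})\big),
\]
where $Q$ does not depend on $\eta$. Let $1/\eta$ be a sufficiently large fixed
power of $M$. Since $\sigma=\exp(-M)$ and $M\geq M_0$, the error term then has norm
at most $\frac12\|\Theta^{-1}\|^{-1}$. So the Schur complement is tame, and
therefore $\Phi_T$ is tame. As $T$ is real, Lemma \ref{lem:fold} gives a Riesz
basis with real frequencies and condition number at most $Q$. This completes the
proof of Theorem \ref{thm:general}, and with it that of Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:lower}}

The use of disjoint translates of a comb of short intervals comes from
\cite{KNO}. The new point is that a density argument supplies a function which is
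almost zero on the long interval together with all the relevant translates of it.

We use Landau's theorem \cite{Lan} in the following form. Let $\Lambda\subset\R$
be separated, and let $\Omega$ be a finite union of bounded intervals. If
$E(\Lambda)$ is a frame in $L^2(\Omega)$, then the lower uniform density of
$\Lambda$ is at least $\mes\Omega$. If $E(\Lambda)$ satisfies inequalities of the
form \eqref{eq:riesz} on $\Omega$, then the upper uniform density of $\Lambda$ is
at most $\mes\Omega$.

Let $E(\Lambda)$ be a Riesz basis in $L^2(S)$ with bounds $A,B$. Then $\Lambda$ is
separated, and its lower density is at least $\mes S=1+1/n$. Put
$t_0=(n-1)/n^2<1/n$. By Landau's theorem, \eqref{eq:riesz} cannot hold on
$[0,1+t_0]$ with any positive constants. An upper bound does hold there, since
this interval is covered by two translates of $S$. So for each $\varepsilon>0$
there is a finite sum $f(x)=\sum c_\lambda e(\lambda x)$ such that
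\[
\sum|c_\lambda|^2=1,\qquad\int_0^{1+t_0}|f|^2<\varepsilon .
\]

Translating $f$ does not change the numbers $|c_\lambda|$, so the integral of
$|f|^2$ over every translate of $S$ lies between $A$ and $B$. Let
$S'=S\setminus[0,1]$. It follows that
\[
\int_{S'+t}|f|^2\geq A-\varepsilon\qquad(0\leq t\leq t_0).
\]
The $n$ sets $S'+i/n^2$, $0\leq i<n$, tile the interval $[1+t_0,2+t_0]$, which is
contained in a translate of $S$. Hence $n(A-\varepsilon)\leq B$. Letting
$\varepsilon\to0$ proves the theorem.

\section{Remarks}

The real frequency sets constructed above have the form
$\{\lambda+\varepsilon T(\lambda)/q:\lambda\in\Lambda_0\}$, where $\Lambda_0$ is
periodic and $T$ is a trigonometric polynomial. They are quasiperiodic, like the
quasicrystals in \cite{Lev}, but the number of independent periods may grow with
$N$. This is why no arithmetic relation between the lengths is needed.

We have not obtained the bound \eqref{eq:bound} with real frequencies when
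\eqref{eq:mirror} fails for every endpoint. This happens, in particular, for
symmetric sets, where Theorem \ref{thm:general} gives only frequencies in a thin
strip. We expect that the restriction is due to the method.

We have made no attempt to optimize the exponent $C$. It would be interesting to
find its true value, and to decide whether \eqref{eq:bound} can be replaced by a
power of $N$. By Theorem \ref{thm:lower}, the exponent of such a power would have
to be at least $1$.

\end{document}
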